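# Network-independent synchronization of Stuart–Landau oscillators with non-resonant coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** When Stuart–Landau oscillators interact through a non-resonant nonlinear function, the stability of their synchronous state is decided by a periodic linear system. So far, this system has been treated mainly by numerical integration or by a truncated Jacobi–Anger expansion. We derive closed-form criteria that hold at every coupling strength. Let $c$ be the shear and $\omega$ the frequency in units of the linear growth rate. We prove that the coupling $W^a$, $a\ge2$, gives stable complete synchronization on every connected undirected network, for every nonzero complex coupling constant, whenever $|c|\tanh[\pi/((a-1)|\omega|)]\le1$. This condition is sharp in the class of holomorphic couplings with the same symmetry, for which we compute the exact supremum of the Master Stability Function. Conversely, a nondegenerate real-analytic coupling can synchronize for all coupling constants only if it obeys the Cauchy–Riemann equations on the limit cycle. Finally, the couplings $W^a\bar W^b$ with $1\le b\le a-2$ lose and recover synchronization infinitely many times as the coupling grows.

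## I. Introduction

Populations of interacting oscillators often settle on a common rhythm. Whether they do so usually depends on the oscillators, on the strength of their interaction, and on the network that carries it. The last two are seldom known accurately, so conditions that do not involve them are especially useful.

The Stuart–Landau (SL) oscillator, the normal form of the supercritical Hopf bifurcation, is the standard setting for such questions. On a network, the Master Stability Function [1,2] reduces the problem to one planar linear system for each Laplacian eigenvalue. For linear coupling that system is autonomous, and it has been solved on undirected and directed networks [3,4]. For real linear coupling without shear, explicit sets of synchronizing initial data are also known [5].

Segnou, Muolo, Dorchain, Nakao and Carletti [6] studied the nonlinear couplings $W^a\bar W^b$. They solved the resonant case $a=b+1$ and showed that $a=b$ is linearly neutral. In the other cases they computed Floquet exponents numerically and, for $b=0$, approximated them by a one-harmonic ansatz with numerically determined coefficients. For their parameters, the only further exponents showing no instability were $b=0$, $a\ge4$. The framework has since been extended to time-varying hypergraphs [7]. To our knowledge, no explicit criterion valid at all coupling strengths has been proved in the non-resonant case.

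In this work we provide such criteria, for general coupling functions as well as power laws. Theorem 1 gives sharp bounds on the Floquet exponent for holomorphic couplings. For the parameters of [6] it guarantees synchronization for $a\ge1+\pi/\ln3\approx3.86$, which is the observed range. Theorem 2 shows that holomorphy on the limit cycle is necessary. Theorem 3 describes the power laws with $b\ge1$ at strong coupling. Disconnected synchronization intervals are known under the name of ragged synchronizability [8]; here we prove that there are infinitely many and locate them.

Several ingredients come from earlier work. The polar form of the linearized system, and the labelling of its solutions by a winding number, appear in [6]. The angular equation is that of the overdamped Josephson junction, whose relation to planar linear systems is well known (see [9]). Pulsed drives are known to enlarge its locking ranges [10]. Our key estimate uses a verification function, as in optimal control; bang-bang optimization of planar Lyapunov exponents is studied in [11]. The strong-coupling analysis rests on classical turning-point theory [12].

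## II. The model

Consider $N\ge2$ identical oscillators,

$$\dot W_j=\sigma W_j-\beta|W_j|^2W_j+\mu\sum_k\Delta_{jk}f(W_k,\bar W_k),\tag{1}$$

with $\sigma_\Re,\beta_\Re>0$ and $\mu\in\mathbb C$. The Laplace matrix $\boldsymbol\Delta$, possibly weighted, has zero row sums. Rescaling time and amplitude, we take $\sigma_\Re=\beta_\Re=1$. Two parameters then describe the isolated oscillator:

$$c=\frac{\beta_\Im}{\beta_\Re},\qquad \omega=\frac{\sigma_\Im}{\sigma_\Re}-\frac{\beta_\Im}{\beta_\Re}.$$

We assume $\omega\neq0$. The synchronous solution is $W_j=e^{i\omega t}$ for all $j$. As in [6], complete synchronization means that this orbit is locally asymptotically stable.

For the power laws $f=W^a\bar W^b$, with integers $a,b\ge0$, we write $\Omega=(a-b-1)\omega$. We also use two classes of holomorphic couplings. For an integer $m\ge1$, let $\mathcal H_m$ consist of the nonzero series

$$f(W)=\sum_{n\ge1}f_nW^{1+nm}$$

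with radius of convergence larger than one. Let $\mathcal A_m\subset\mathcal H_m$ consist of those containing only odd $n$. Additive constants drop out of (1), so $\mathcal H_1$ covers all holomorphic couplings without a linear term, and $\mathcal A_1$ covers all even ones. For $a\ge2$, the power $W^a$ belongs to $\mathcal A_{a-1}$.

## III. Linear stability analysis

Put $W_j=e^{i\omega t}(1+z_j)$, linearize, and diagonalize or triangularize $\boldsymbol\Delta$. A real eigenvalue $\Lambda$ gives

$$\dot z=-(1+ic)(z+\bar z)+\mu\Lambda\,[p(t)z+q(t)\bar z],\tag{2}$$

where $p=\partial_Wf$ and $q=e^{-2i\omega t}\partial_{\bar W}f$ are evaluated on the limit cycle. For a power law, $p=ae^{i\Omega t}$ and $q=be^{i\Omega t}$. Let $T$ be a period of the coefficients, $\langle\cdot\rangle$ the average over it, and $\zeta$ the largest real part of the Floquet exponents.

For $\Lambda=0$ the exponents are $0$ and $-2$. By the Andronov–Witt theorem, complete synchronization holds if this eigenvalue is simple and $\zeta<0$ for all the others. It fails if $\zeta>0$ for one of them.

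We call $f$ **universal** if $\zeta<0$ for every real $\Lambda\ne0$ and every complex $\mu\ne0$. A universal coupling synchronizes every connected undirected network, whatever the size or phase of $\mu$. The same holds for directed networks with real spectrum and a simple zero eigenvalue.

Liouville's formula gives $\zeta\ge-1+\Re(\mu\Lambda\langle p\rangle)$, so universality requires $\langle p\rangle=0$. We assume this from now on. Setting $z=Z\exp\int_0^t[-1+\Re(\mu\Lambda p)]\,dt'$ gives

$$\dot Z=i(h-c)Z+(\mu\Lambda q-1-ic)\bar Z,\qquad h=\Im(\mu\Lambda p).\tag{3}$$

The real monodromy matrix of (3) has determinant one. If $D$ is its trace, then

$$\zeta=L-1,\qquad 2\cosh(LT)=\max\{2,|D|\},\qquad L\ge0.\tag{4}$$

**Theorem 1.** *Let $T=2\pi/(m|\omega|)$ and define*

$$\zeta_{\mathcal H}=\max_{k\ge0}\sqrt{1+c^2-\Big(|c|-\frac{\pi k}{T}\Big)^2}-1,$$

$$\zeta_{\mathcal A}=\max\Big\{0,\ \max_{k\ge1}\Big[\frac{2k}{T}\operatorname{arcosh}\Big(|c|\sinh\frac{T}{2k}\Big)-1\Big]\Big\},$$

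*where $k$ runs over the integers for which the expressions are real. For every $\mu\ne0$ and real $\Lambda\ne0$, one has $\zeta<\zeta_{\mathcal H}$ if $f\in\mathcal H_m$, and $\zeta<\zeta_{\mathcal A}$ if $f\in\mathcal A_m$. Each bound is the supremum of $\zeta$ over its class, even if only polynomials are allowed. Consequently,*

$$\text{all }f\in\mathcal H_m\text{ are universal}\iff m|\omega|\ge4|c|,\tag{5}$$

$$\text{all }f\in\mathcal A_m\text{ are universal}\iff |c|\tanh\frac{\pi}{m|\omega|}\le1.\tag{6}$$

The next three subsections contain the proof.

### A. The holomorphic case: Zero-mean forcing

For $f\in\mathcal H_m$ we have $q=0$, $\langle h\rangle=0$ and $h\not\equiv0$. The upper bound uses only these properties.

Write $1+ic=ge^{i\chi}$ with $g=\sqrt{1+c^2}$ and $|\chi|<\pi/2$, and set $Y_1+iY_2=ie^{i\chi/2}\bar Z$. Equation (3) becomes

$$\dot{\mathbf Y}=(\mathbf M-h\mathbf J)\mathbf Y,\qquad \mathbf M=\begin{pmatrix}g&-c\\c&-g\end{pmatrix},\quad \mathbf J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\tag{7}$$

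Changing the sign of $Y_2$ replaces $(c,h)$ by $(-c,-h)$, so we may take $c\ge0$. With $Y_1+iY_2=re^{i\psi/2}$,

$$\dot r/r=g\cos\psi,\qquad \dot\psi=2(c-h-g\sin\psi).\tag{8}$$

If $L=0$ there is nothing to prove. Otherwise there is a real solution with $\mathbf Y(t+T)=\pm e^{LT}\mathbf Y(t)$. Along it, $\psi(t+T)=\psi(t)+2\pi k$ for some integer $k$. Averaging (8) gives

$$g\langle e^{i\psi}\rangle=L+i\,(c-\pi k/T).$$

Since $h$ is not constant, neither is $\psi$, and so $|\langle e^{i\psi}\rangle|<1$. Hence

$$L^2<1+c^2-(c-\pi k/T)^2.\tag{9}$$

In particular $L<1$ if $k\le0$ or $c=0$. In all cases $\zeta<\zeta_{\mathcal H}$.

### B. The symmetric case: Antiperiodic forcing

For $f\in\mathcal A_m$ we also have $h(t+T/2)=-h(t)$. By (9), only $c>0$ and $k\ge1$ need attention. We eliminate the forcing by pairing instants half a period apart:

$$s(t)=\frac{\psi(t+T/2)+\psi(t)}2,\qquad w(t)=\cos\frac{\psi(t+T/2)-\psi(t)}2.$$

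Adding the two copies of (8) gives

$$\dot s=2(c-gw\sin s),\qquad s(t+T)=s(t)+2\pi k,\qquad L=g\langle w\cos s\rangle.\tag{10}$$

The coupling function, the coupling constant and the network now enter only through $w$, a continuous $T$-periodic function with $|w|\le1$.

To bound $L$, fix $\gamma\in(0,\chi)$ and let $\ell=c\cot\gamma>0$. On $[\gamma-\pi,\gamma]$ we have $c-g\sin s\ge c-g\sin\gamma>0$. On this interval define

$$U(s)=\frac{g\cos s-\ell}{c-g\sin s},\qquad E(s)=g\,[\cos s+U(s)\sin s].$$

Direct substitution shows that

$$E(s)=\ell+cU(s)=\frac{gc\,\sin(\gamma-s)}{\sin\gamma\,(c-g\sin s)}\ge0.$$

In particular $U=-\ell/c$ at both endpoints, so $U$ extends to a continuous $\pi$-periodic function. With this extension $E(s+\pi)=-E(s)$, and $|E|=\ell+cU$ everywhere. Along (10) we therefore have

$$\ell+\tfrac12U(s)\dot s-gw\cos s=|E(s)|-wE(s)\ge0.\tag{11}$$

The right-hand side cannot vanish identically. Indeed, $s$ crosses $\gamma$ at positive speed and $E$ changes sign there, so $w$ would have to jump from $1$ to $-1$.

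Averaging (11) and writing $\tau=T/(2k)$, we obtain

$$L\tau<G_\gamma+\ell\,(\tau-\tau_\gamma),\tag{12}$$

where

$$\tau_\gamma=\frac12\int_{\gamma-\pi}^{\gamma}\frac{ds}{c-g\sin s},\qquad G_\gamma=\frac12\int_{\gamma-\pi}^{\gamma}\frac{g\cos s\,ds}{c-g\sin s}=\frac12\ln\frac{c+g\sin\gamma}{c-g\sin\gamma}.$$

To relate these two quantities, consider (8) with $h=0$. The angle $\psi$ goes from $\gamma-\pi$ to $\gamma$ in time $\tau_\gamma$. Meanwhile $\mathbf Y$ turns by a right angle and is stretched by $e^{G_\gamma}$. Thus $e^{G_\gamma}$ is an eigenvalue of $\mathbf J^{-1}e^{\tau_\gamma\mathbf M}$, which has determinant one. Since $\mathbf M^2=\mathbf I$,

$$\operatorname{tr}\big(\mathbf J^{-1}e^{t\mathbf M}\big)=2c\sinh t,\tag{13}$$

and hence $\cosh G_\gamma=c\sinh\tau_\gamma$.

As $\gamma$ runs over $(0,\chi)$, $G_\gamma$ runs over $(0,\infty)$. If $c\sinh\tau\le1$, then $\tau<\tau_\gamma$ for every $\gamma$, so $L\tau<G_\gamma$. Letting $\gamma\to0$ contradicts $L>0$. Therefore $c\sinh\tau>1$, and we can choose $\gamma$ with $\tau_\gamma=\tau$. Then (12) reads

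$$L<\frac{2k}{T}\operatorname{arcosh}\Big(c\sinh\frac T{2k}\Big),$$

which proves $\zeta<\zeta_{\mathcal A}$.

### C. Sharpness of the bounds

The value $\zeta=0$ is approached by multiplying any $f$ by a small constant. For the other values, let $H$ be the zero-mean primitive of $h$, and let $\mathbf R(\theta)=e^{\theta\mathbf J}$ denote rotation by $\theta$. The vector $\mathbf X=\mathbf R(H)\mathbf Y$ obeys

$$\dot{\mathbf X}=\mathbf R(H)\,\mathbf M\,\mathbf R(-H)\,\mathbf X.$$

This equation makes sense for every $H\in L^1(0,T)$. By Grönwall's inequality its monodromy, and hence $L$, depends continuously on $H$ in $L^1$.

First take the sawtooth $H=\pi k(t/T-1/2)$ on $[0,T)$. The monodromy is conjugate to $\pm\exp(T\mathbf M-\pi k\mathbf J)$, which gives $L^2=g^2-(c-\pi k/T)^2$.

Next take $\tau=T/(2k)$ and the staircase

$$H=\frac\pi2\min\{j,2k-j\}-\frac{\pi k}4\quad\text{on }[j\tau,(j+1)\tau),\qquad j=0,\dots,2k-1.$$

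It satisfies $H(t+T/2)=-H(t)$, and each jump equals $\pm\pi/2$. The monodromy is conjugate to $\pm(\mathbf J^{-1}e^{\tau\mathbf M})^{2k}$, so (13) gives $\cosh(L\tau)=c\sinh\tau$.

The Fourier partial sums of these two functions converge in $L^2$, and those of the staircase contain only odd harmonics. For any given $\mu\Lambda\ne0$, their derivatives can be written as $\Im[\mu\Lambda f'(e^{i\omega t})]$, with $f$ a polynomial in $\mathcal H_m$ or $\mathcal A_m$ respectively. Both bounds are therefore suprema.

Finally, $\zeta_{\mathcal H}=0$ exactly when $\pi/T\ge2|c|$. Likewise, $\zeta_{\mathcal A}=0$ exactly when $|c|\sinh(T/2k)\le\cosh(T/2k)$ for all $k\ge1$, and $k=1$ is the most restrictive case. These are conditions (5) and (6). ∎

### D. Application to power laws

By (6), the coupling $W^a$ with $a\ge2$ is universal whenever

$$|c|\tanh\frac{\pi}{(a-1)|\omega|}\le1.\tag{14}$$

If $|\beta_\Im|\le\beta_\Re$, this holds for every $a\ge2$ and every nonzero frequency.

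Reference [6] uses real $\sigma$ and $\beta=1+2i$, that is, $c=2$ and $\omega=-2$. Condition (14) becomes $a\ge1+\pi/\ln3$, so every $a\ge4$ is universal. The two excluded powers, $a=2,3$, are those found numerically in [6] to have instabilities.

**Remark 1 (A single power at large shear).** For one fixed power, (14) is a sufficient condition. At large shear it is correct up to a factor $\pi/2$ in frequency. Write $(a-1)|\omega|=2\nu|c|$. Then (14) holds if $\nu\ge\pi/2$. We show that, for fixed $0<\nu<1$, the power $W^a$ is not universal once $|c|$ is large.

Take $c>0$, use $2ct$ as time, shift its origin, and let $c\to\infty$. The angular equation in (8) tends to

$$\dot\psi=1-\sin\psi+A\cos\nu t,$$

where $A=a|\mu\Lambda|/c$ is free. Let $d_A(\psi_0)=\psi(2\pi/\nu)-\psi_0-2\pi$, where $\psi_0=\psi(0)$.

For $A=0$ the equation has an equilibrium, so $d_0<0$. As $A\to\infty$, the function $\psi-(A/\nu)\sin\nu t$ has bounded derivative, while $\int_0^t e^{i(A/\nu)\sin\nu t'}dt'\to0$ uniformly over a period. Integration by parts gives $\int\sin\psi\,dt\to0$. Hence $d_A\to2\pi/\nu-2\pi>0$ uniformly, and some $A>0$ satisfies $\max d_A+\min d_A=0$.

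Bibilo and Glutsyuk [9] proved that if $A\neq0$ and all solutions of $\dot\psi=B-\sin\psi+A\cos\nu t$ advance by exactly $2\pi k$ in one period, then $B=k\nu$. Since $\nu\ne1$, our $d_A$ is not identically zero, so it changes sign. The monodromy then has two real eigendirections and differs from $\pm\mathbf I$, which gives $|D|>2$. This persists for large finite $c$. In the original time unit $L$ grows in proportion to $c$, so $\zeta>0$.

**Remark 2 (Complex eigenvalues).** The restriction to real spectra cannot be dropped. For a non-resonant power law put $z=\rho+i\theta$, $\eta=\theta-c\rho$, $x=|\mu|\Lambda$ and $\phi=\Omega t+\arg\mu$. The linearized equations, now valid for complex $\Lambda$ too, are

$$\begin{aligned}
\dot\rho&=-2\rho+x\,[(a+b)\rho\cos\phi-(a-b)(\eta+c\rho)\sin\phi],\\
\dot\eta&=x(a-b)(\cos\phi+c\sin\phi)\,\eta+x\,\{[a+b+(a-b)c^2]\sin\phi-2bc\cos\phi\}\,\rho.
\end{aligned}$$

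The exponent issuing from zero is simple, hence analytic in $x$. It is even in $x$, because a half-period shift reverses the sign of $x$. Along its Floquet solution,

$$\rho/\eta=-x(a-b)\frac{2\sin\phi-\Omega\cos\phi}{4+\Omega^2}+O(x^2).$$

Averaging $\dot\eta/\eta$ gives

$$\zeta=-\frac{(a-b)\,[a+b+(a-b)c^2+bc\Omega]}{4+\Omega^2}\,|\mu|^2\,\Re(\Lambda^2)+O(|\mu\Lambda|^4).$$

For $b=0$, weak coupling is thus unstable whenever some eigenvalue has $|\Im\Lambda|>|\Re\Lambda|$. This happens on every directed ring with $N\ge5$.

**Remark 3 (The case $a=b$).** The nonlinear behavior of this neutral case was left undecided in [6]. Here $f=|W|^{2a}$ is constant on the limit cycle, so $W_j=e^{i(\omega t+\theta_j)}$ solves (1) for arbitrary constants $\theta_j$. The synchronous orbit is therefore never attracting.

## IV. The Floquet exponent at strong coupling

We now turn to couplings that depend on $\bar W$. Call $f$ *nondegenerate* if it is real-analytic near the limit cycle and its Jacobian determinant $|p|^2-|q|^2$ does not vanish on the cycle. Every power law with $a\ne b$ is nondegenerate.

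### A. Factorization of the monodromy matrix

Assume that $f$ is real-analytic and $q\not\equiv0$. Write $\mu\Lambda=\kappa e^{i\alpha}$ with $\kappa>0$. Since $q/\bar q$ extends analytically across the zeros of $q$, there are real-valued analytic functions $A,B,\vartheta$ such that

$$A=\Im(e^{i\alpha}p),\qquad e^{i\alpha}q=Be^{i\vartheta}.$$

The function $B$ may change sign. Over one period, $\vartheta$ changes by some $\vartheta_*\in\pi\mathbb Z$. Substituting $Z=e^{i(\vartheta/2-\pi/4)}(u+iv)$ in (3) gives

$$\dot u=d\,u+Pv,\qquad \dot v=Qu-d\,v,\tag{15}$$

where $d=c\cos\vartheta-\sin\vartheta$ and

$$P,\,Q=(\kappa B-\cos\vartheta-c\sin\vartheta)\mp(\kappa A-c-\dot\vartheta/2).\tag{16}$$

Suppose that $F_0=B^2-A^2$ is positive somewhere and has only simple zeros. For large $\kappa$ the same holds for $PQ$. We call the intervals where $PQ<0$ *wells*, and those where $PQ>0$ *barriers*.

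We use the Liouville–Green and Airy approximations [12, Chaps. 6 and 11] in the following form. Consider $\ddot y=(\kappa^2F+V)y$ on a compact interval, with $F$ smooth, $V$ continuous, and both real. Use the coordinates $(|\kappa^2F|^{1/4}y,\ |\kappa^2F|^{-1/4}\dot y)$ at the endpoints, and put

$$\mathbf e=\frac{(1,1)^\top}{\sqrt2},\qquad I=\kappa\int_{F>0}\sqrt F\,dt,\qquad \Theta=\kappa\int_{F<0}\sqrt{-F}\,dt.$$

As $\kappa\to\infty$, the transfer matrix across the interval is

$$\begin{cases}
e^{I}\,[\mathbf e\mathbf e^\top+o(1)]&\text{if }F>0,\\
\sqrt2\,e^{I}\,[\mathbf e\mathbf e^\top+o(1)]\,\mathbf R(-\Theta)&\text{if }F\text{ has one zero, simple, from }-\text{ to }+,\\
\sqrt2\,e^{I}\,\mathbf R(-\Theta)\,[\mathbf e\mathbf e^\top+o(1)]&\text{if }F\text{ has one zero, simple, from }+\text{ to }-.
\end{cases}\tag{17}$$

The explicit error bounds in [12] make these formulas uniform when $F$ depends on $\kappa$ and converges smoothly to a function of the stated type, with $V$ bounded.

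To apply (17), cut the period at one interior point of each well and each barrier. On each piece, one of $P,Q$ has no zero and is of order $\kappa$. Using the symmetries $u\leftrightarrow v$ and $v\to-v$, we may suppose that it is $P$ and that $P>0$. Then $y=P^{-1/2}u$ satisfies

$$\ddot y=(PQ+\xi^2-\dot\xi)\,y,\qquad \xi=\frac{\dot P}{2P}-d,$$

where $\xi$ and $\dot\xi$ are bounded uniformly in $\kappa$. At the cuts, the coordinates in (17) agree with $(|Q/P|^{1/4}u,\ |P/Q|^{1/4}v)$ up to a factor $\mathbf I+O(1/\kappa)$. After undoing the symmetries, the rotation in a well has the sign of $Q$, and the expanding direction in a barrier is $(1,\operatorname{sgn}B)^\top$.

Suppose there are $n\ge1$ wells per period. Let barrier $j$ follow well $j$, and let $\mathbf e_j$ be its expanding unit vector. Multiply the two matrices (17) that meet in this barrier and remove the outer rotations. What remains has determinant one and equals

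$$2\exp\Big(\int_{\text{barrier }j}\sqrt{PQ}\,dt\Big)\,[\mathbf e_j\mathbf e_j^\top+o(1)].$$

Its singular value decomposition is $\mathbf R(o(1))\,\mathbf S_j\,\mathbf R(o(1))$. Here $\mathbf S_j$ is symmetric, has eigenvalues $e^{\pm I_j}$, and expands along $\mathbf e_j$. All three factors are continuous in $\kappa$, because the singular values are distinct.

Over one period, the frame used in (15) turns by $\vartheta_*/2$. This rotation keeps its form in the rescaled coordinates, because $(P,Q)$ returns to itself if $\vartheta_*/\pi$ is even, and to $(-Q,-P)$ if it is odd. Merging adjacent rotations, we find that the monodromy of (3) is exactly conjugate to

$$\mathbf R(\vartheta_*/2)\,\mathbf S_n\mathbf R(\epsilon_n\Theta_n)\cdots\mathbf S_1\mathbf R(\epsilon_1\Theta_1).\tag{18}$$

Here $\epsilon_j$ is the sign of $Q$ in well $j$, and

$$\Theta_j=\int_{\text{well }j}\sqrt{-PQ}\,dt+o(1),\qquad I_j=\ln2+\int_{\text{barrier }j}\sqrt{PQ}\,dt+o(1)$$

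are continuous functions of $\kappa$. To evaluate them, write $PQ=\kappa^2F_0+2\kappa F_1+F_2$. Since the zeros of $F_0$ are simple,

$$\int\sqrt{\pm PQ}\,dt=\kappa\int\sqrt{\pm F_0}\,dt\pm\int\frac{F_1\,dt}{\sqrt{\pm F_0}}+o(1),\tag{19}$$

where the integrals on the right run over the limiting barrier or well.

### B. General couplings: Necessity of holomorphy

**Theorem 2.** *If a nondegenerate coupling is universal, then on the limit cycle*

$$\partial_{\bar W}f=0\qquad\text{and}\qquad\langle\partial_Wf\rangle=0.\tag{20}$$

*If $|\omega|\ge4|c|$, these conditions are also sufficient.*

The inequality $|\omega|\ge4|c|$ always holds close to the Hopf bifurcation, where $\sigma_\Re\to0$ with $\sigma_\Im\ne0$ and $\beta$ fixed. In that regime the theorem describes all nondegenerate universal couplings.

*Proof.* We have already seen that $\langle p\rangle=0$ is necessary. Suppose $q\not\equiv0$. We first choose $\alpha$ so that Section IV A applies.

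If $|q|>|p|$, then $F_0>0$ for every $\alpha$. Otherwise $|p|>|q|$ everywhere. Write $p=|p|e^{i\varphi}$ and $B=|p|\sin\lambda$, with $\varphi,\lambda$ analytic and $|\lambda|<\pi/2$. Then

$$F_0=-|p|^2\sin(\alpha+\varphi+\lambda)\sin(\alpha+\varphi-\lambda).$$

A multiple zero requires $-\alpha$ to equal, modulo $\pi$, a critical value of $\varphi\pm\lambda$ or the value of $\varphi$ at a zero of $q$. By analyticity this excludes finitely many $\alpha$ modulo $\pi$. Pick $t_0$ with $q(t_0)\ne0$, and an admissible $\alpha$ close to $-\varphi(t_0)$. Then $F_0(t_0)>0$.

If there are no wells, the first line of (17) shows that $|D|\to\infty$. Otherwise (18) and (19) give

$$D=e^{I_1+\dots+I_n}\Big[\prod_{j=1}^n\cos(\kappa\Phi_j+\delta_j)+o(1)\Big],$$

with constants $\Phi_j>0$ and $\delta_j$, and with each $I_j$ growing linearly in $\kappa$. Each cosine has modulus below $\varepsilon$ only on a set of $\kappa$ of density $O(\varepsilon)$. The product therefore does not tend to zero. In both cases $\zeta$ is unbounded above, and $f$ is not universal.

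Conversely, assume (20). Then $p$ has zero mean and never vanishes, so $\mu\Lambda p$ cannot be real at all times. Hence $h\not\equiv0$, and (9) with $T=2\pi/|\omega|$ gives $\zeta<0$ when $|\omega|\ge4|c|$. ∎

Together with (14) and Remark 3, this classifies the power laws at moderate shear: *if $|\beta_\Im|\le\beta_\Re$, then $W^a\bar W^b$ is universal if and only if $b=0$ and $a\ge2$.*

### C. Power laws: Infinitely many synchronization windows

For a non-resonant power law, a time shift removes $\alpha$, so $\zeta$ depends on $\mu$ and $\Lambda$ only through $\kappa=|\mu\Lambda|$. Take $T=2\pi/|\Omega|$. With $(\cdot)_+$ denoting the positive part, define the elliptic integrals

$$S=\int_0^{2\pi}\!\sqrt{(b^2-a^2\sin^2\vartheta)_+}\,d\vartheta,\qquad \Phi=\int_0^{\pi}\!\sqrt{(a^2\sin^2\vartheta-b^2)_+}\,d\vartheta.$$

**Theorem 3.** *Let $b\ge1$ and $\kappa\to\infty$.*

*(i) If $a<b$, then $\zeta=\kappa S/(2\pi)-1+o(1)$.*

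*(ii) If $a\ge b+2$, put $\delta=\pi(a-b)c/(a\Omega)$. Then*

$$D=2e^{\kappa S/|\Omega|}\Big[\cos2\delta-\cos\frac{2\kappa\Phi}{|\Omega|}+o(1)\Big].\tag{21}$$

*The set where $\zeta\le0$ lies within distance $o(1)$ of the points*

$$\kappa_n^\pm=\frac{|\Omega|}{\Phi}\,(n\pi\pm\delta),\qquad n\in\mathbb N.$$

*Within distance $o(1)$ of each such point there is an open interval on which $\zeta<0$. It contains a point where $\zeta\le-1+b/a+o(1)$.*

*Proof.* Complex conjugation of (2) reverses the signs of both $c$ and $\Omega$, so we may take $\Omega>0$. Now $\vartheta=\Omega t+\alpha$, $\vartheta_*=2\pi$, $A=a\sin\vartheta$ and $B=b$. From (16),

$$F_0=b^2-a^2\sin^2\vartheta,\qquad F_1=\Big[\frac{a\Omega}2+(a-b)c\Big]\sin\vartheta-b\cos\vartheta.$$

If $a<b$ there are no wells. The $F_1$ term in (19) vanishes, because its integrand changes sign under $\vartheta\to\vartheta+\pi$. Thus $D=-e^{\kappa S/\Omega}[1+o(1)]$, and (i) follows from (4).

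If $a\ge b+2$, there are wells around $\vartheta=\pi/2$ and $3\pi/2$, with $\epsilon_1=1$ and $\epsilon_2=-1$. The integral of $|\sin\vartheta|\,d\vartheta/\sqrt{-F_0}$ over a well equals $\pi/a$. So does the integral of $|\cos\vartheta|\,d\vartheta/\sqrt{F_0}$ over a barrier. The other terms vanish by symmetry, and (19) gives

$$\Theta_{1,2}=\frac{\kappa\Phi}{\Omega}\mp\Big(\frac\pi2+\delta\Big)+o(1),\qquad I_{1,2}=\ln2+\frac{\kappa S}{2\Omega}\pm\frac{\pi b}{a\Omega}+o(1).$$

Both barriers have the same expanding direction, so the trace of (18) is exactly

$$D=-2\cosh(I_1+I_2)\cos\Theta_1\cos\Theta_2-2\cosh(I_1-I_2)\sin\Theta_1\sin\Theta_2.\tag{22}$$

This proves (21). Since $\zeta\le0$ means $|D|\le2\cosh T$, it forces the bracket in (21) to be $o(1)$. Hence $\kappa$ must lie within $o(1)$ of some $\kappa_n^\pm$.

By continuity, $\cos\Theta_1$ has a zero at $\kappa_n^++o(1)$, and $\cos\Theta_2$ has one at $\kappa_n^-+o(1)$. At such a zero the exponentially large term of (22) vanishes, leaving

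$$|D|\le2\cosh(I_1-I_2)=2\cosh\Big(\frac{b}{a}T+o(1)\Big).$$

By (4), $\zeta\le-1+b/a+o(1)<0$ there, and $\zeta$ stays negative on a neighborhood. ∎

The complete graph has a single nonzero eigenvalue, $\Lambda=-N$. In case (ii) it therefore loses and regains complete synchronization infinitely often as $|\mu|$ grows, in windows whose widths tend to zero. In case (i), every connected undirected network is unstable at all sufficiently strong couplings.

## V. Conclusions and Perspectives

We have obtained explicit synchronization criteria for non-resonantly coupled SL oscillators that hold at every coupling strength and on every connected undirected network. Among nondegenerate couplings, only those that are holomorphic on the limit cycle and have no linear term can synchronize for all coupling constants. Conditions (5) and (6) say exactly when the whole classes $\mathcal H_m$ and $\mathcal A_m$ do so. With the neutral case treated in [6], these results prove the stable or unstable character of every non-resonant entry in its numerical $(a,b)$ diagram, except $(2,0)$ and $(3,0)$. For the instability of those two, the evidence remains the computation in [6].

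The exact threshold for a single power $W^a$ with $|c|>1$ remains open; Remark 1 locates it at large shear up to a factor $\pi/2$. Our stability statements are also local, and give no estimate of the basins of attraction.

The proofs depend on the network only through Eq. (2). They therefore carry over to higher-order networks whenever the linearization involves a single generalized Laplacian with real spectrum, as for static undirected versions of the uniform hypergraphs in [7].

## References

1. H. Fujisaka and T. Yamada, Prog. Theor. Phys. **69**, 32 (1983).
2. L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).
3. H. Nakao, Eur. Phys. J. Spec. Top. **223**, 2411 (2014).
4. F. Di Patti, D. Fanelli, F. Miele and T. Carletti, Chaos Solitons Fractals **96**, 8 (2017).
5. K.-W. Chen and T.-Y. Hsiao, *Global complete synchronization in networks of identical Stuart–Landau oscillators*, arXiv:2601.10234.
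6. W. Segnou, R. Muolo, M. Dorchain, H. Nakao and T. Carletti, *Synchronization of nonlinearly coupled Stuart-Landau oscillators on networks*, arXiv:2510.15658.
7. W. Segnou, T. Carletti and D. Ghosh, *Global synchronization in time-varying directed higher-order networks*, arXiv:2610.17150.
8. A. Stefański, P. Perlikowski and T. Kapitaniak, Phys. Rev. E **75**, 016210 (2007).
9. Y. Bibilo and A. A. Glutsyuk, *On families of constrictions in model of overdamped Josephson junction and Painlevé 3 equation*, Nonlinearity **35**, 5427 (2022); arXiv:2011.07839, Sec. 1.1.
10. R. Monaco, J. Appl. Phys. **68**, 679 (1990).
11. A. A. Agrachev and M. Motta, *Lyapunov exponents of linear switched systems*, arXiv:2312.11317.
12. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, New York, 1974).
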